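\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\widetilde}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Multiplicity of vector fields and ideals]
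{Multiplicity and bi-Lipschitz equivalence of holomorphic vector fields and ideals in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebraic multiplicity of an isolated singularity of a holomorphic vector field in $\C^3$ is invariant under bi-Lipschitz equivalence of foliations. This was known in $\C^2$. As the main step, we prove that the Samuel multiplicity of an ideal of finite colength in three variables is a bi-Lipschitz invariant. We also prove the invariance of the algebraic multiplicity in every dimension when one of the two initial parts has a non-degenerate characteristic direction. The homeomorphisms are not assumed to be subanalytic or differentiable.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Rosas:2016}, R. Rosas proved that a bi-Lipschitz equivalence between two germs of holomorphic foliations in $(\C^2,0)$ preserves the algebraic multiplicity. Here we prove the same statement for isolated singularities of foliations by curves in $(\C^3,0)$. The algebraic multiplicity $\nu(X)$ of a holomorphic vector field $X$ is its order of vanishing at the origin. Its study is guided by the following problem of J.-F. Mattei, which is the analogue for vector fields of Zariski's multiplicity question.
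\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A.} Let $X$ and $X'$ be germs of holomorphic vector fields with isolated zeros at $0\in\C^n$, $n\geq 2$. If a germ of homeomorphism sends the leaves of $X$ onto the leaves of $X'$, must $\nu(X)$ and $\nu(X')$ be equal?
\end{enumerate}

C. Camacho, A. Lins Neto and P. Sad showed in \cite{CamachoLS:1984} that the Milnor number of a vector field is a topological invariant, and they answered Question A for generalized curves in $\C^2$. Rosas answered it for equivalences in $\C^2$ that are differentiable at the origin \cite{Rosas:2009}, and for $C^1$ equivalences in any dimension \cite{Rosas:2010}. More recently, L. C\^amara, F. Reis and J. E. Sampaio \cite{CamaraRS:2024} gave positive answers in $\C^n$ under additional hypotheses. As far as we know, the bi-Lipschitz case has remained open for every $n\geq 3$.

More is known for analytic sets. The multiplicity is a bi-Lipschitz invariant of surfaces (A. Fernandes and Sampaio \cite{FernandesS:2016} in $\C^3$, and with J. Fern\'andez de Bobadilla \cite{BobadillaFS:2018} in general), and it is an embedded bi-Lipschitz invariant of hypersurfaces in $\C^4$ \cite{Sampaio:2026}. It is not a bi-Lipschitz invariant of sets of dimension at least three, by the examples of L. Birbrair, Fernandes, Sampaio and M. Verbitsky \cite{BirbrairFSV:2020}. For ideals, C. Bivi\`a-Ausina and T. Fukui \cite{BiviaF:2017} introduced a notion of bi-Lipschitz equivalence and proved that it preserves the \L ojasiewicz exponent and the log canonical threshold. Those two numbers are defined by inequalities and by integrability. The Samuel multiplicity $e(I)$ is an intersection number, and it has no evident description of that kind.

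We consider the two questions below.
\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A1.} Does Question A have a positive answer when the homeomorphism is bi-Lipschitz?
\end{enumerate}
\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A2.} Let $I,I'\subset\OO_n$ be bi-Lipschitz equivalent ideals of finite colength. Must $e(I)$ and $e(I')$ be equal?
\end{enumerate}
We answer both positively for $n=3$. For $n\geq4$ we obtain only a partial answer to Question A1.

In Section \ref{section:preliminaries} we recall the results that we use, and a valued field in which all rescaled limits of a bi-Lipschitz map can be handled at once. In Section \ref{section:energy} we attach an energy to each ball of a plane over this field, and we prove that bi-Lipschitz maps preserve it.

In Section \ref{section:formula} we prove Theorem \ref{formula}, which says that the Samuel multiplicity of an ideal in three variables is the energy of a plane section. In Section \ref{section:samuel} we deduce Theorem \ref{samuel}, the positive answer to Question A2 for $n=3$.

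Section \ref{section:fields} deals with vector fields. In Subsection \ref{subsec:limits} we study rescaled limits of an equivalence. In Subsection \ref{subsec:directions} we prove Theorem \ref{nondegenerate}, which answers Question A1 in any dimension when one initial part has a non-degenerate characteristic direction. In Subsection \ref{subsec:norms} we compare the norms of two equivalent vector fields in $\C^3$. Subsection \ref{subsec:main} contains our main result, Theorem \ref{main}: \emph{bi-Lipschitz equivalent vector fields with isolated zeros in $\C^3$ have the same algebraic multiplicity}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Equivalences and known invariants}
We denote by $\m$ the maximal ideal of the ring $\OO_n$ of holomorphic germs at $0\in\C^n$. We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$, and $a\approx b$ if $a\lesssim b\lesssim a$. Germs of vector fields are holomorphic and vanish at the origin, and their zero sets $Z(X)$ have codimension at least two.

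\begin{definition}
An {\bf equivalence} between vector fields $X$ and $X'$ is a homeomorphism that sends $Z(X)$ onto $Z(X')$ and leaves onto leaves. For germs, it is required to fix the origin. Two ideals $I=\langle F_1,\dots,F_s\rangle$ and $I'=\langle F'_1,\dots,F'_{s'}\rangle$ of $\OO_n$ are {\bf bi-Lipschitz equivalent} if $\|F'\circ\varphi\|\approx\|F\|$ near $0$ for some bi-Lipschitz homeomorphism $\varphi:(\C^n,0)\to(\C^n,0)$.
\end{definition}

A leaf meets a flow box in countably many plaques, so an equivalence sends small plaques into plaques.

\begin{lemma}[\cite{CamachoLS:1984}, Theorem A]\label{milnor}
For $n\geq2$, equivalent germs of vector fields with isolated zeros have the same Milnor number $\mu(X)=\dim_\C\OO_n/\langle X_1,\dots,X_n\rangle$.
\end{lemma}

\begin{lemma}[\cite{Sampaio:2016}]\label{regular}
A complex analytic germ that is bi-Lipschitz homeomorphic to a Euclidean ball is smooth.
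\end{lemma}

\begin{lemma}[\cite{GauL:1983}, \cite{BobadillaFS:2018}]\label{degree}
A bi-Lipschitz homeomorphism between complex algebraic sets sends irreducible components onto irreducible components. For each two-dimensional component, it preserves the degree and the multiplicity at every point.
\end{lemma}

Let $C$ be an irreducible plane curve. Its {\bf class} $\cl(C)$ is the number of its regular points whose tangent line has a given generic direction, if $C$ is affine, or passes through a given generic point, if $C$ is projective. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:class}
\cl(C)=\epsilon\deg C-\chi(C_{\rm reg})-\sum_{p\in{\rm Sing}(C)}m(C,p),
\end{equation}
with $\epsilon=1$ in the affine case and $\epsilon=2$ in the projective case.

\begin{lemma}\label{class}
Suppose that a bi-Lipschitz homeomorphism of $\C^3$ sends $C\times\C$ onto $C'\times\C$, with $C,C'$ affine, or that it fixes $0$ and sends the cone $\widehat C$ over $C$ onto the cone over $C'$, with $C,C'$ projective. Then $\deg C=\deg C'$ and $\cl(C)=\cl(C')$.
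\end{lemma}
\begin{proof}
By Lemmas \ref{regular} and \ref{degree}, the degree, the singular lines and the multiplicities along them are preserved. In the affine case $\chi(C_{\rm reg})=\chi(C_{\rm reg}\times\C)$. In the projective case, either both curves are smooth and the degree determines the class, or $\widehat C_{\rm reg}$ is homeomorphic to $C_{\rm reg}\times\C^*$ and $\chi(C_{\rm reg})=2-b_1(\widehat C_{\rm reg})$. Now apply (\ref{eq:class}).
\end{proof}

\subsection{A valued field}\label{subsec:field}
Let $K$ be the ultrapower of $\C$ along a non-principal ultrafilter on $\N$. Limits of sequences are taken along this ultrafilter. The field $K$ is algebraically closed, and the classes of bounded sequences form a valuation ring. Its maximal ideal $\M$ consists of the elements with limit $0$, and its residue field is $\C$. Let $v:K\to\Gamma\cup\{\infty\}$ be the valuation, and put $v(x)=\min_i v(x_i)$ for $x\in K^n$. Every interval of $\Gamma$ is uncountable. A germ at $0\in\C^n$ can be evaluated on $\M^n$, and $|a|\approx|b|$ near $0$ if and only if $v(a)=v(b)$ on $\M^n$.

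The closed and open balls of {\bf radius} $\sigma\in\Gamma$ are
$$B(x,\sigma)=\{y;\,v(y-x)\geq\sigma\},\qquad B^\circ(x,\sigma)=\{y;\,v(y-x)>\sigma\}.$$
Thus a ball shrinks when its radius increases. Balls in a line are called discs. If $v(r)=\sigma$, then $B(x,\sigma)$ is the disjoint union of the {\bf residue balls} $B^\circ(x+rw,\sigma)$, where $w$ runs over the {\bf residue space} $\C^n$.

\begin{definition}
A bijection $\Psi$ between two balls is {\bf admissible} if $v(\Psi(x)-\Psi(y))=v(x-y)$ for all $x,y$, and $\Psi$ induces a bi-Lipschitz homeomorphism on the residue space of every closed ball. A bijection $\Psi$ is a {\bf risometry} if $v(\Psi(x)-\Psi(y)-(x-y))>v(x-y)$ for all $x\neq y$.
\end{definition}

A risometry induces translations on residue spaces, so it is admissible. A bi-Lipschitz germ $\varphi:(\C^n,0)\to(\C^n,0)$ is admissible on $\M^n$. On the residue space of $B(x,v(r))$ it induces
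\begin{equation}\label{eq:limit}
\Phi(w)=\lim_k\frac{\varphi(x_k+r_kw)-\varphi(x_k)}{r_k}.
\end{equation}
For $x=0$ this is the limit map used in \cite{Sampaio:2016}.

The word ``definable'' refers to the language of valued fields. We use the following consequences of quantifier elimination (see \cite{HaskellHM:2006}, Section 2), for maps definable over an algebraically closed subfield $k\subset K$.
\begin{enumerate}[label=(D\arabic*)]
\item A map $\Gamma\to\Gamma$ is piecewise affine, with rational slopes and with constants and breakpoints in $v(k^*)$. A map $K\to\Gamma$ is a piecewise affine function, in the same sense, of finitely many $v(\xi-a)$ with $a\in k$.
\item A map from a constructible subset of a residue space to $\Gamma$ has finite image, and its fibers are constructible over the residue field of $k$.
\end{enumerate}
The integral of a piecewise constant function $\Gamma\to\Q$ with bounded support is the sum of its values times the lengths of the corresponding intervals. It is an element of $\Gamma$.

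Given polynomials $F_1,\dots,F_s$ on $K^n$, not all zero, we put
\begin{equation}\label{eq:u}
u(x)=\min_i v(F_i(x)).
\end{equation}
The minimum of $u$ on $B=B(x,\sigma)$ is
\begin{equation}\label{eq:uB}
u(B)=\min_{i,\beta}\big(v(\partial^\beta F_i(x))+|\beta|\sigma\big).
\end{equation}
The {\bf reductions} on $B$ are the limits of the polynomials $F_i(x+rw)/c$, where $v(r)=\sigma$ and $v(c)=u(B)$. Their common zero set $Z(B)\subsetneq\C^n$ is the set of residue balls on which $u>u(B)$. Their largest degree $j(B)$ is the left derivative of (\ref{eq:uB}) with respect to $\sigma$.

\begin{remark}\label{reductions}
If $\sigma$ is not a breakpoint of (\ref{eq:uB}), the reductions are homogeneous of degree $j(B)$. The reductions for a radius slightly greater than $\sigma$ form the homogeneous part of lowest degree, at $w=0$, of the tuple of reductions for $\sigma$.
\end{remark}

Let $V\subset\C^n$ be a subspace. A function is {\bf $V$-translatable} on a ball $b$ if, after composition with a definable risometry of $b$, it is invariant under translations along $V\otimes K$. In this case, for the function $u$, the set $Z(B)$ is invariant under $V$ for every closed ball $B\subset b$.

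\begin{lemma}[\cite{Halupczok:2014}, Theorems 1.1 and 4.12, Section 3.1]\label{halupczok}
Let $k\subset K$ be an algebraically closed subfield that contains the coefficients of the $F_i$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is a partition $K^n=S_0\cup\dots\cup S_n$, definable over $k$, with $S_d$ contained in an algebraic set of dimension $d$ defined over $k$, that has the following property. On each ball disjoint from $S_0\cup\dots\cup S_{d-1}$, the function $u$ and the partition are $V$-translatable for some $V$ of dimension $d$.
\item Let $u$ be $V$-translatable on $b$, let $\C^n=V\oplus W$, and let $\Pi$ be an affine subspace with direction $W\otimes K$ that meets $b$. Then a risometry of $b$ transforms $u$ into $u\circ\pi$, where $\pi:b\to b\cap\Pi$ is the projection along $V$.
\end{enumerate}
\end{lemma}

\section{Profiles and energy}\label{section:energy}

In this section $u$ has the form (\ref{eq:u}) and is finite on the balls considered.

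\subsection{Invariance of the profiles}

\begin{definition}\label{def:tree}
The {\bf tree} of $u$ on an open disc of $K$ is the set of closed discs $w$ contained in it with $j(w)>0$. It is ordered by inclusion, and each $w$ is {\bf labelled} with its radius $\rho_w$ and with $U_w=u(w)$. Let $j_1,\dots,j_l$ be the right derivatives of (\ref{eq:uB}) at $\rho_w$, for centers lying over the different points of $Z(w)$. We put
$$d(w)=j(w)-\sum_a j_a,\qquad p(w)=j(w)^2-\sum_a j_a^2,$$
and we call $w$ a {\bf vertex} if these numbers are not both zero.
\end{definition}

Each disc of the tree contains a root of some non-zero $F_i$. Hence the tree has finitely many vertices and edges, and along each edge $U_w$ is an affine function of $\rho_w$ with slope $j$. For such a tree $T$ we put
$$\omega(T)=\sum_{\rm edges}j^3\cdot{\rm length}\in\Gamma.$$

\begin{lemma}\label{tree}
Let $b,b'\subset K^m$ and $D\subset K$ be open balls of the same radius, and let $\Psi:b\times D^k\to b'\times D^k$ be admissible. Let $\A$ be a set of closed balls in $b$, all meeting a fixed finite set, such that every closed ball in $b$ containing a member of $\A$ is in $\A$. Let $\A'$ be a set of the same kind in $b'$. Suppose that a closed ball $\T B$ lies over a member of $\A$ if and only if $\Psi(\T B)$ lies over a member of $\A'$.

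Then there is a bijection $\iota:\A\to\A'$, preserving radii and inclusions, such that for each $B\in\A$ the map $\Psi$ sends some ball over $B$ to a ball over $\iota(B)$.
\end{lemma}
\begin{proof}
Call an open ball marked if it contains a member of $\A$, and call $B\in\A$ branching if it has at least two marked residue balls. There are finitely many branching balls, and we use induction on their number. In the residue space of a ball $\T B$ over $B$, the points over the marked residue balls form disjoint copies of $\C^k$, one for each marked residue ball. The homeomorphism induced by $\Psi$ matches these copies with the corresponding ones for $\Psi(\T B)$. In particular, $\Psi$ preserves branching.

If there is no branching ball, then $\A$ and $\A'$ are chains with the same radii. The members of $\A$ have a common point, and the balls around a point over it define $\iota$. Otherwise, let $B$ be the largest branching ball and choose $\T B$ over it. Then $\Psi(\T B)$ lies over the largest branching ball of $\A'$, and the balls containing $\T B$ define $\iota$ on the members containing $B$. Every other member lies in a marked residue ball of $B$. For each marked residue ball, choose a residue ball of $\T B$ over it, and apply the induction hypothesis to the restriction of $\Psi$.
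\end{proof}

\begin{definition}
Let $\T b\subset K^3$ be an open ball. An {\bf $m$-dimensional model} of $u$ on $\T b$ is an open ball $b\subset K^m$, with a function $u_1$ of the form (\ref{eq:u}), such that some admissible map $b\times D^{3-m}\to\T b$ transforms $u$ into $u_1$.
\end{definition}

\begin{proposition}\label{profile}
Any two one-dimensional models of $u$ on $\T b$ have isomorphic labelled trees.
\end{proposition}
\begin{proof}
An admissible map that preserves $u$ preserves the numbers $u(B)$, hence also $j(B)$. Apply Lemma \ref{tree} to the two trees.
\end{proof}

We call this tree the {\bf profile} of $\T b$. It refines the sheet counts that give the relative multiplicities of a hypersurface, whose invariance is used in \cite{FernandesS:2016} and \cite{Sampaio:2020}.

An open ball $b\subset K^2$ is {\bf flat}, with {\bf direction} $V$, if $u$ is $V$-translatable on $b$ for a line $V$. Its profile is that of $b\times D$. By Lemma \ref{halupczok}(b), this is the tree of $u$ on the intersection of $b$ with any line that meets it and has a complex direction different from $V$.

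\begin{remark}\label{direction}
Let $b$ be the residue ball of $B$ at a point $c\in Z(B)$, in any dimension, and suppose that $u$ is $V$-translatable on $b$ for a hyperplane $V$. By Remark \ref{reductions}, the zero set of the lowest degree part of the reductions at $c$ is a proper algebraic cone invariant under $V$. So it equals $V$. In particular, $V$ contains the tangent cone of $Z(B)$ at $c$, and $V$ is defined over every algebraically closed field over which $c$ and the reductions are defined.
\end{remark}

\subsection{Invariance of the energy}
Let $B\subset K^2$ be a closed ball and let $C$ be a one-dimensional irreducible component of $Z(B)$. By Lemma \ref{halupczok}, Remark \ref{direction} and (D2), the residue balls at all but finitely many points of $C$ are flat and have the same profile. We denote it by $T(B,C)$, and we put
$$\gamma(B)=\sum_C\cl(C)\,\omega(T(B,C)).$$

Suppose that the reductions on $B$ are homogeneous, so that each $C$ is a line. We form a tree $T(B)$ by attaching all the $T(B,C)$ to a root that carries the radius of $B$ and the numbers $u(B)$ and $j(B)$. The numbers $d$ and $p$ of the root are as in Definition \ref{def:tree}, where the $j_a$ are the initial slopes of the attached profiles.

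Now let $B=B(x,\sigma_0)$ be arbitrary. For $\sigma<\sigma_0$ close to $\sigma_0$, the tree $T(B(x,\sigma))$ is defined. By (D1), its shape and slopes are constant and the labels of its vertices are affine in $\sigma$. Denoting their derivatives by a dot, we put
$$\lambda(B)=\sum_{w\ {\rm vertex}}\big(2d(w)\,\dot U_w^2-p(w)\,\dot U_w\,\dot\rho_w\big)\in\Q .$$

If $B$ lies in a flat ball $b$, then $\gamma(B)=\lambda(B)=0$. Indeed, $Z(B)$ is a union of lines, which have class zero, and the vertices of $T(B(x,\sigma))$ are vertices of the profile of $b$, so their labels are constant. Hence $\gamma$ and $\lambda$ vanish on the balls that miss the finite set $S_0$. For $z\in S_0$, the function $\lambda(B(z,\sigma))$ is piecewise constant and vanishes for large $\sigma$, and $\gamma(B(z,\sigma))$ vanishes except at the breakpoints of (\ref{eq:uB}). So the following definition makes sense.

\begin{definition}
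The {\bf energy} of an open ball $b\subset K^2$ is
$$\E(b)=\int\Big(\sum_{B\subset b\ {\rm of\ radius}\ \sigma}\lambda(B)\Big)d\sigma-\sum_{B\subset b}\gamma(B)\in\Gamma .$$
\end{definition}

\begin{proposition}\label{energy}
Any two two-dimensional models of $u$ on an open ball $\T b\subset K^3$ have the same energy. This energy is zero if $\T b$ has a one-dimensional model.
\end{proposition}
\begin{proof}
Two models give an admissible map $\Psi:b\times D\to b'\times D$ that preserves the functions. Suppose that it sends a ball over $B$ to a ball over $B'$. The induced bi-Lipschitz homeomorphism sends $Z(B)\times\C$ onto $Z(B')\times\C$. By Lemmas \ref{degree} and \ref{class}, it matches the components $C\times\C$ with components $C'\times\C$ of the same degree and class. Finitely many lines and their homeomorphic images cannot cover a surface, so Proposition \ref{profile}, applied at a suitable point of $C\times\C$, gives $T(B,C)\cong T(B',C')$. Hence $\gamma(B)=\gamma(B')$. The same argument for the slightly larger balls gives $\lambda(B)=\lambda(B')$.

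Now apply Lemma \ref{tree} to the sets of closed balls that contain a ball on which $\gamma$ or $\lambda$ is not zero. The bijection $\iota$ preserves radii, $\gamma$ and $\lambda$, so $\E(b)=\E(b')$. Finally, a one-dimensional model gives a flat two-dimensional one, whose energy is zero.
\end{proof}

\section{A formula for the Samuel multiplicity}\label{section:formula}

Let $I\subset\OO_3$ be a proper ideal of finite colength, and let $N$ be such that $\m^N\subset I$. We choose polynomial generators $F_1,\dots,F_s$ of degree at most $N$ that include all monomials of degree $N$. Fix $t\in\M\setminus\{0\}$ and consider $u$ on the plane $\Pi=\{z=t\}\cong K^2$. It is finite there, and it is positive exactly on $\M^2=\M^3\cap\Pi$.

\begin{theorem}\label{formula}
$e(I)\,v(t)=\E(\M^3\cap\Pi)$.
\end{theorem}

\begin{example}
Let $I=\langle x^2+y^2+z^2\rangle+\m^k$ with $k\geq3$. For $0<\sigma<v(t)$, the tree of the central ball of radius $\sigma$ has a root with $(\rho,U,d,p)=(\sigma,2\sigma,0,2)$ and two ends with $(\rho,U,d,p)=((k-1)\sigma,k\sigma,1,1)$. So $\lambda=2k^2+2k-4$. For $\sigma=v(t)$, the set $Z(B)$ is a conic of class $2$ and $\gamma=2(k-2)v(t)$. No other ball contributes, and we recover $e(I)=2k^2$.
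\end{example}

The rest of the section is the proof. We write $e(I)v(t)$ as an integral in three ways, using two generic elements of $I$. In a suitable combination of the three integrals, the terms that depend on the generic elements cancel.

\subsection{Generic choices}
Let $\kappa_0\subset\C$ be a countable algebraically closed field that contains the coefficients of the $F_i$, and let $k_0\subset K$ be the algebraic closure of $\kappa_0(t)$. By Lemma \ref{halupczok}, there is a non-empty finite set $S\subset k_0^2\cap\M^2$ such that every open ball in $\M^2\setminus S$ is flat.

Choose $\theta\in\C\setminus\kappa_0$ and replace the coordinate $x$ by $x-\theta y$. The lines $x={\rm const}$ are called {\bf vertical}. When we say that an object is defined over $\kappa_0$ or $k_0$, we refer to the old coordinates. Thus no line defined over $\kappa_0$ is vertical.

Let $k_1$ be the algebraic closure of $k_0(\theta)$. Let $f$ and $g$ be linear combinations of the $F_i$ whose $2s$ coefficients are complex numbers, algebraically independent over $\kappa_0(\theta)$. They are monic in $y$ up to constants. Let $k_f$, $k_g$ and $k_2$ be the algebraic closures of the fields obtained by adjoining to $k_1$ the coefficients of $f$, of $g$, and of both. All these fields have value group $\Q\,v(t)$. We call the elements of this group rational, and the other elements of $\Gamma$ irrational.

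We will use the following principle, for $f$ as well as for $g$.
\begin{enumerate}[label=(G)]
\item Let $k\supset k_1$ be a subfield of $K$ over whose residue field the coefficients of $g$ are algebraically independent. Then $v(g)=u$ on $k^2$. On a vertical or horizontal line defined over $k$, a closed disc $w$ that contains a point of $k^2$ contains exactly $j(w)$ roots of $g$.
\end{enumerate}
Indeed, no cancellation can occur in the Taylor coefficients of $g$ at a point of $k^2$, and the number of roots is read from the Newton polygon. Note also that if $k$ is one of $k_1,k_f,k_g$, if $a\in k$, and if $v(\xi-a)$ is irrational, then the algebraic closure of $k(\xi)$ has the same residue field as $k$.

\begin{lemma}\label{sum}
$e(I)v(t)=\sum u(P)$, where $P$ runs over the common zeros of $f$ and $g$ in $\M^2$, counted with multiplicity.
\end{lemma}
\begin{proof}
For a third generic combination $h$ we have $e(I)=\dim\OO_3/\langle f,g,h\rangle$. This is the sum of $\ord h$ over the branches of the curve $f=g=0$ in $(\C^3,0)$, counted with multiplicity. By genericity, $z$ has a finite order $m$ on each branch. The branch meets $\M^3\cap\Pi$ transversally at $m$ points, and at each of them $u=v(h)=(\ord h/m)\,v(t)$.
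\end{proof}

\subsection{Integration by parts}
Consider discs $D=B(a,s)$ of the $x$-line, with $a\in k_2$ and $s$ irrational. By (D1), a function $K\to\Gamma$ definable over $k_2$ takes a single value on the points $\xi$ with $v(\xi-a)=s$, and this value is affine in $s$ near the given radius. The same holds for finite families of tuples in $\Gamma$, such as those indexed by the points of a curve over $\xi$. A dot now denotes the derivative in $s$. For an expression $\Lambda(D)$ formed with such derivatives, we write
$$\int\Lambda=\int\Big(\sum_{D\ {\rm of\ radius}\ s}\Lambda(D)\Big)ds .$$
If $D$ has no point of an algebraically closed field $k\subset k_2$, then the functions definable over $k$ are constant on $D$, so their derivatives vanish.

\begin{lemma}\label{green}
Let $Y$ be an affine curve over $k_2$, finite and flat over the $x$-line. Let $H$ be a regular function on $Y$ with finitely many zeros, and let $H_i$ be finitely many regular functions without common zeros. Suppose that $W=\max(0,\min_i v(H_i))$ vanishes where $x\notin\M$. Then, counting points with multiplicity,
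$$\sum_{H(P)=0}W(P)=\int\sum_{x(P)=\xi}\dot W(P)\,\dot v(H(P)).$$
\end{lemma}
\begin{proof}
By additivity we may assume that $Y$ is normal and irreducible. By (D1), both sides can be computed over the completion of $k_2$, which has rank one. Take a skeleton of the Berkovich curve of $Y$ that contains the rays to the zeros of $H$ and to the points at infinity, and outside which $W$ is locally constant. By the slope formula (\cite{BakerPR:2013}, Theorem 5.15), $v(H)$ is piecewise affine on it, its outgoing slopes add up to zero at each point, and its slope towards an end $P$ is $\ord_PH$. The function $W$ is constant near each end and vanishes near infinity. Integration by parts shows that the left side is the integral over the skeleton of the product of the slopes of $W$ and $v(H)$.

An edge that covers an edge of the $x$-line with degree $e$ is $e$ times shorter than its image. The slopes on it are $e$ times the derivatives in $s$, and it accounts for $e$ points of the fiber. This gives the right side.
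\end{proof}

For $\xi\in\M$, let $y$ and $\T y$ run over the roots in $\M$ of $f(\xi,\cdot)$ and $g(\xi,\cdot)$, respectively. We regard them as points of the vertical line over $\xi$. Let $y\wedge\T y$ be the smallest closed disc of this line that contains both, and let
$$U(y,\T y)=u(y\wedge\T y)=\min_{i,l}v\big(\partial_y^lF_i(\xi,y)\,(y-\T y)^l\big).$$
For $D\subset\M$ we put
\begin{equation}\label{eq:Lambda}
\Lambda(D)=\sum_y\dot u(y)^2+\sum_{\T y}\dot u(\T y)^2-\sum_{y,\T y}\dot U(y,\T y)\,\dot v(y-\T y),
\end{equation}
and we put $\Lambda(D)=0$ for the other discs. Let $T_\xi$ be the tree of $u$ on $\{\xi\}\times\M$.

\begin{proposition}\label{Lambda}
We have $\int\Lambda=e(I)v(t)$. If $D$ has no point of $k_1$, then $\Lambda(D)=0$. If $D\subset\M$ has a point of $k_1$, then
\begin{equation}\label{eq:vertices}
\Lambda(D)=\sum_{w\ {\rm vertex\ of}\ T_\xi}\big(2d(w)\,\dot U_w^2-p(w)\,\dot U_w\,\dot\rho_w\big).
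\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma \ref{green} to $Y=\{f=0\}$, with $H=g$ and $W=\max(0,u)$. If $\dot u(y)\neq0$, then $D$ has a point of $k_f$, so $v(g)=u$ at $y$ by (G). By Lemma \ref{sum}, the first sum in (\ref{eq:Lambda}) has integral $e(I)v(t)$. The second sum is symmetric to it. The third sum has the same integral, by Lemma \ref{green} for $Y=\{f(x,y)=g(x,\T y)=0\}$, $H=y-\T y$ and $W=\max(0,U)$. This proves the first statement.

For a root $y$, let $r(y)$ be the smallest disc of $T_\xi$ that contains it. Then $u(y)=u(r(y))$.

Suppose that $D$ has a point of $k_1$. Then (G) applies to $f$ over the algebraic closure of $k_1(\xi)$, and to $g$ over that of $k_f(\xi)$. So each disc $w$ of $T_\xi$ contains $j(w)$ roots of each polynomial, and every $y\wedge\T y$ belongs to $T_\xi$. Hence exactly $d(w)$ roots of each polynomial have $r=w$, and exactly $p(w)$ pairs have $y\wedge\T y=w$. This gives (\ref{eq:vertices}).

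Suppose now that $D$ has no point of $k_1$. Then the vertices of $T_\xi$ have constant labels. If $D$ has no point of $k_f$ and no point of $k_g$, then all $u(y)$ and $u(\T y)$ are constant. Each $U(y,\T y)$ equals $u(y)$, or $u(\T y)$, or the label of a vertex, so $\Lambda(D)=0$.

By symmetry, it remains to treat the case where $D$ has a point of $k_f$, so that (G) applies to $g$. Then each $r(\T y)$ is a vertex, and the second sum vanishes. Fix $y$. Exactly $j=j(r(y))$ roots $\T y$ have $y\wedge\T y=r(y)$. For the other roots, $y\wedge\T y$ is a larger disc at which the slope changes, hence a vertex. If $r(y)$ is a vertex, all the terms that involve $y$ vanish. Otherwise $r(y)$ moves along an edge of slope $j$, so $\dot u(y)=j\dot\rho_{r(y)}$. The terms of the third sum that involve $y$ then add up to $j\,\dot u(y)\dot\rho_{r(y)}=\dot u(y)^2$. Again $\Lambda(D)=0$.
\end{proof}

\subsection{The contribution of the vertical tangents}
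Let $B\subset\M^2$ be a closed ball of rational radius that meets $S$. Its reductions are defined over $\kappa_0$. A curve component $C$ of $Z(B)$ has $\cl(C)$ regular points with vertical tangent. These points are not defined over $\kappa_0$, so the residue balls at them miss $S$ and have profile $T(B,C)$. We call them {\bf polar balls}.

\begin{lemma}\label{polar}
The vertices contained in a polar ball $b$ contribute $-\omega(T(B,C))$ to the integral of {\rm(\ref{eq:vertices})}.
\end{lemma}
\begin{proof}
After a translation and a homothety over $k_0$, we may assume that $B=B(0,0)$. Let $b=c+\M^2$ with $c=(x_c,y_c)\in C$. The curve $C$ is not a line, and $c$ is a generic point of it over $\kappa_0$. So $c$ is not a flex, and $y_c$ is transcendental over $\kappa_0$. Since $y_c$ is algebraic over $\kappa_0(\theta)$, it stays transcendental when the coefficients of $f$ and $g$ are adjoined to $\kappa_0$.

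Consider the reduced curve defined by $fg\prod F_i$, where the $F_i$ that vanish on $\Pi$ are omitted. By the previous paragraph, no horizontal component, branch point or pole of its projection to the $y$-line lies over $y_c+\M$, and $C$ is the only component of its limit through $c$. Hence, in a fixed complex bidisc around $c$, this curve is a union of disjoint graphs $x=h(y)$. Each $h$ is represented by a sequence of holomorphic functions that converges to the branch of $C$ at $c$.

That branch has a non-degenerate critical point at $y_c$. So $h$ has one critical point in $y_c+\M$, with critical value $\xi_h$. For $\xi\in x_c+\M$, the equation $h=\xi$ has two solutions $y_\pm$ in $y_c+\M$, and on this disc
\begin{equation}\label{eq:fold}
v(h(y)-\xi)=v(y-y_+)+v(y-y_-),\qquad v(y_+-y_-)=\tfrac12v(\xi-\xi_h).
\end{equation}
The difference of two of these functions has no zeros, and it is constant or has bounded valence. By Montel's theorem, its quotient by its value at $y_c$ is represented by a normal family. So this quotient lies in $1+\M$ on $y_c+\M$. In particular, $v(h-\T h)$ is constant there.

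On $b$, each $v(F_i)$ is a constant plus a sum of terms $v(x-h(y))$. It follows that $u$ is constant along each graph, so the roots in $b$ contribute nothing to the first two sums of (\ref{eq:Lambda}). It also follows that the minimum $u_{\T h}(\tau)$ of $u$ on a horizontal disc of radius $\tau$ centered on a graph $\T h$ does not depend on $y$.

Let $w\subset b$ be a vertical disc over $\xi$ that meets the graph $\T h$, and let $\tau$ be the minimum of $v(\T h-\xi)$ on $w$. Then $u(w)=u_{\T h}(\tau)$. Indeed, the leading term of $\T h-\xi$ takes infinitely many values of valuation $\tau$ on $w$, while those of the differences $h-\T h$ are constant. So $v(\xi-h)=\min(\tau,v(h-\T h))$ for all $h$ at a general point of $w$.

Now let $h$ be a graph of $f$ and $\T h$ a graph of $g$. Put $\delta=v(h-\T h)$ and $s'=v(\xi-\xi_{\T h})$. If $h(y)=\xi$, then (\ref{eq:fold}) gives
$$v(y-\T y_+)+v(y-\T y_-)=\delta,\qquad v(\T y_+-\T y_-)=s'/2 .$$
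If $s'\geq\delta$, both terms on the left equal the constant $\delta/2$. If $s'<\delta$, they are $s'/2$ and $\delta-s'/2$, and the corresponding values of $U$ are $u_{\T h}(s')$ and the constant $u_{\T h}(\delta)$. There are two choices of $y$. So the pair $(h,\T h)$ contributes $-\dot u_{\T h}(s)$ to $\Lambda(D)$ when $D=B(\xi_{\T h},s)$ with $0<s<\delta$, and it contributes zero for all other $D$.

We read the profile on the line $y=y_c$. For $s<\delta$, the disc $w$ of radius $s$ around $\T h(y_c)$ contains roots of both $f$ and $g$. By (G) it belongs to the profile, and $\dot u_{\T h}(s)=j(w)$. In particular, $w$ meets a graph of some $F_i$. The critical value of that graph lies in $k_1$, and it lies in $D$ by Cauchy's estimates. Thus all these contributions occur on discs where (\ref{eq:vertices}) holds, and there they are exactly the terms of the vertices contained in $b$.

Finally, by (G), each disc $w$ of the profile arises from $j(w)^2$ pairs $(h,\T h)$. The total is $-\int\sum_wj(w)^3\,ds=-\omega(T(B,C))$.
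\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Proposition \ref{Lambda}, we must integrate (\ref{eq:vertices}) over the discs $D=B(a,s)\subset\M$ with $a\in k_1$. For a vertex $w$ of $T_\xi$, let $B=B(P,\sigma)$, with $P\in S$, be the smallest closed ball that contains $w$ and meets $S$. Either $w$ is the whole intersection of $B$ with the vertical line, or $w$ lies in a residue ball of $B$ that misses $S$. Note that $\sigma\leq v(\xi-x(P))\leq s$.

\smallskip
\noindent{\bf Case 1:} $\sigma$ is irrational. The reductions on $B$, centered at $P$, are homogeneous and defined over $\kappa_0$. So the vertical line through the center meets $Z(B)$ only at the center, and the reductions restrict to multiples of $y^{j(B)}$ on it. If $v(\xi-x(P))>\sigma$, then all vertices of $T_\xi$ in $B$ lie in $B^\circ(P,\sigma)$, against the minimality of $B$. Hence $v(\xi-x(P))=\sigma$ is irrational, which forces $\sigma=s$ and $x(P)\in D$.

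Conversely, let $B=B(P,s)$ with $P\in S$ and $x(P)\in D$. The limit of the vertical line meets each line of $Z(B)$ once, away from the center, at a flat ball whose direction is not vertical. The part of $T_\xi$ inside $B$ is the same for all $\xi$ with $v(\xi-a)=s$. Choosing a general such $\xi$, we see that it is $T(B)$. So the vertices of Case 1 contribute $\sum\lambda(B)$ to $\Lambda(D)$, where $B$ runs over the balls of radius $s$ over $D$ that meet $S$. The integral of this is the first term of $\E(\M^2)$.

\smallskip
\noindent{\bf Case 2:} $\sigma$ is rational. Then $s>\sigma$. The ball $B$ and the limit of the vertical line do not change when $s$ varies slightly, and this limit line is not contained in $Z(B)$. If $w$ is the whole intersection, its labels are the constants $\sigma$ and $u(B)$. Otherwise $w$ lies in a flat residue ball $b$ at a point $c\in Z(B)$. If the direction of $b$ is not vertical, then $w$ is a vertex of the profile of $b$, so its labels are again constant. If it is vertical, then by Remark \ref{direction} the point $c$ is not defined over $\kappa_0$, and it is a regular point with vertical tangent of a curve component. Thus $b$ is a polar ball. By Lemma \ref{polar}, the vertices of Case 2 contribute $-\sum_B\gamma(B)$ to the integral.
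\end{proof}

\section{Invariance of the Samuel multiplicity}\label{section:samuel}

A bi-Lipschitz homeomorphism need not send $\Pi$ to a plane. We therefore express the energy of a generic plane section through data attached to balls of $K^3$.

\begin{theorem}\label{samuel}
Let $I,I'\subset\OO_3$ be ideals of finite colength. If $I$ and $I'$ are bi-Lipschitz equivalent, then $e(I)=e(I')$.
\end{theorem}
\begin{proof}
We may assume that the ideals are proper. Consider $u$ on $K^3$, for generators of $I$ as in Section \ref{section:formula}. Let $\nu$ be the order of $I$, and let $Z\subset\C^3$ be the cone defined by the parts of degree $\nu$ of the generators. For every $\sigma>0$ we have $u(B(0,\sigma))=\nu\sigma$ and $Z(B(0,\sigma))=Z$. For $r\in\M\setminus\{0\}$ and $c\in\C^3\setminus\{0\}$, put $b(r,c)=B^\circ(rc,v(r))$.

\smallskip
\noindent{\bf Claim.} The function $u$ is $\C c$-translatable on $b(r,c)$. If $c$ lies outside finitely many lines, which do not depend on $r$, then $b(r,c)$ has a one-dimensional model.

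Apply Lemma \ref{halupczok} with $k=\C$. Since $S_0\subset\C^3$, the ball $b(r,c)$ misses $S_0$. The set $S_1$ lies in a complex algebraic curve, and the ball can meet it only if $c$ is tangent to this curve at $0$. If the ball misses $S_1$, then $u$ is $V$-translatable on it for a plane $V$. Either $c\notin Z$ and $u$ is constant on the ball, or $c\in V$ by Remark \ref{direction}. If the ball meets $S_1$, then $u$ and $S_1$ are $V$-translatable on it for a line $V$. So $S_1\cap b(r,c)$ contains points $x_1,x_2$ with $v(x_1-x_2)$ arbitrarily close to $v(r)$, and with secant direction $V$. By the Puiseux expansions, for a fixed rational $\eta>0$, both points differ from points of the line $Kc$ by vectors of valuation at least $(1+\eta)v(r)$. Hence $V=\C c$, and the claim is proved.

\smallskip
By Lemma \ref{halupczok}(b), the section of $b(r,c)$ by a plane with complex direction transverse to $c$ is a two-dimensional model. Let $\E(r,c)$ be its energy. By Proposition \ref{energy}, it does not depend on the model, and it vanishes for $c$ outside finitely many lines. For fixed $c$ it is definable over $\C$, so by (D1) it is a fixed rational multiple of $v(r)$. Since $b(r,ac)=b(ar,c)$ for $a\in\C^*$, it depends only on $v(r)$ and on the line $\C c$.

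The same holds for the labels of the profile of $b(r,c)$. By (D2), for each two-dimensional component $\widehat C$ of $Z$, this profile is one and the same tree $T(v(r),\widehat C)$ for all $c\in\widehat C$ outside finitely many lines, which do not depend on $r$.

Choose the linear coordinate $z$ so that the plane $z=0$ contains none of the exceptional lines found so far, no singular line of $Z$ and no one-dimensional component of $Z$, and so that it is transverse to each $\widehat C\setminus\{0\}$. A closed ball of $\M^3\cap\Pi$ is of one of three kinds.
\begin{enumerate}[label=(\roman*)]
\item It is $B_\sigma=B(0,\sigma)\cap\Pi$ with $\sigma\leq v(t)$.
\item It lies in $b(r,c)\cap\Pi$ with $v(r)<v(t)$ and $z(c)=0$.
\item It lies in $b(t,c)\cap\Pi$ with $z(c)=1$.
\end{enumerate}

In case (ii), either $u$ is constant on $b(r,c)$, or it is translatable along $T_cZ$, which is not the plane $z=0$. So $b(r,c)\cap\Pi$ is a model of $b(r,c)$, and its energy is zero. For the same reason, when $\sigma<v(t)$, the tree $T(B_\sigma)$ consists of a root with data $\sigma,\nu\sigma,\nu$ and of $\deg C$ copies of $T(\sigma,\widehat C)$ for each $\widehat C$. For $\sigma=v(t)$, the curve components of $Z(B_\sigma)$ are the curves $\widehat C\cap\{z=1\}$. By transversality and (\ref{eq:class}), their classes are those of the projective curves $C$. Theorem \ref{formula} now reads
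\begin{equation}\label{eq:three}
e(I)v(t)=\int_0^{v(t)}\lambda(B_\sigma)\,d\sigma-\sum_C\cl(C)\,\omega(T(v(t),\widehat C))+\sum_{[c]\in\mathbb P^2}\E(t,c).
\end{equation}
The same formula holds for $I'$, with its own coordinate $z$ and the same $t$.

The equivalence $\varphi$ is admissible on $\M^3$, fixes $0$ and satisfies $u'\circ\varphi=u$. So $\nu=\nu'$. On the residue space of $B(0,\sigma)$, it induces a bi-Lipschitz homeomorphism $\Phi_\sigma$ that fixes $0$ and sends $Z$ onto $Z'$. By Lemma \ref{class} and Proposition \ref{profile}, $\Phi_\sigma$ matches the two-dimensional components and preserves $\deg C$, $\cl(C)$ and $T(\sigma,\widehat C)$. Hence the trees $T(B_\sigma)$ of the two ideals are isomorphic for every $\sigma<v(t)$, and the first two terms of (\ref{eq:three}) agree.

Finally, $\E(t,c)=\E'(t,\Phi_{v(t)}(c))$ by Proposition \ref{energy}. The set where $\E(t,\cdot)\neq0$ is a finite union of punctured lines, and these are its connected components. So $\Phi_{v(t)}$ matches them with the corresponding lines for $I'$, and the third terms agree as well.
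\end{proof}

\begin{corollary}\label{mixed}
Bi-Lipschitz equivalent ideals of finite colength in $\OO_3$ have the same mixed multiplicities with $\m$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{samuel} to $I\m^q$ and $I'\m^q$ for all $q\geq0$, and use
\begin{equation}\label{eq:mixed}
e(I\m^q)=e(I)+3q\,e(I,I,\m)+3q^2e(I,\m,\m)+q^3.\qedhere
\end{equation}
\end{proof}

\section{Invariance of the algebraic multiplicity}\label{section:fields}

\subsection{Reduction to polynomial vector fields}\label{subsec:limits}
Let $A$ and $A'$ be holomorphic vector fields without zeros, and let $\Phi$ be a homeomorphism between their domains that sends small plaques into plaques. For $w$ in a compact set and small $\tau\in\C$, the equation
$$\Phi(\exp(\tau A)w)=\exp(\theta(\tau,w)A')\,\Phi(w)$$
defines a small continuous function $\theta$, which vanishes only for $\tau=0$.

\begin{definition}
The {\bf index} $\ind_{A,A'}(\alpha)$ of a loop $\alpha$ is the winding number of $\theta(\varepsilon,\cdot)$ along $\alpha$, for small $\varepsilon>0$.
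\end{definition}

The index depends only on the homotopy class of $\alpha$. In particular, it vanishes for an equivalence between vector fields, on a ball or on $\C^n$, whose zero sets have codimension at least two. If $a$ and $a'$ are holomorphic functions without zeros, a change of time gives
\begin{equation}\label{eq:index}
\ind_{aA,a'A'}(\alpha)=\ind_{A,A'}(\alpha)\pm\wind(a\circ\alpha)-\wind(a'\circ\Phi\circ\alpha),
\end{equation}
where the sign tells whether $\Phi$ preserves the orientation of the plaques along $\alpha$.

Now let $\varphi$ be a bi-Lipschitz equivalence between germs $X$ and $X'$ in $(\C^n,0)$, of algebraic multiplicities $\nu$ and $\nu'$. Let $x\in\M^n$ and $\sigma>0$. Some derivative of $X$ of order $\nu$ does not vanish at the origin, so the Taylor terms of higher order are negligible on $B(x,\sigma)$. Hence (\ref{eq:uB}) holds for $u=v(X)$, with $|\beta|\leq\nu$, and $X$ has a reduction on this ball. It is a non-zero polynomial vector field
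$$P(w)=\lim_kX(x_k+r_kw)/c_k .$$
Let $P'$ be the reduction of $X'$ on $B(\varphi(x),\sigma)$, and let $\Phi$ be given by (\ref{eq:limit}). All these limits are uniform on compact sets. For $x=0$, the fields $P$ and $P'$ are the initial parts, which are compared through such a limit also in \cite{CamaraRS:2024}.

Write $P=aQ$ and $P'=a'Q'$, where $a,a'$ are polynomials and each of $Q,Q'$ has coprime components.

\begin{proposition}\label{limits}
The map $\Phi$ is an equivalence between $Q$ and $Q'$. It sends $\{a=0\}$ onto $\{a'=0\}$, and $a$ and $a'$ vanish to the same order along corresponding components. Moreover, $\ind_{P,P'}=0$.
\end{proposition}
\begin{proof}
The set $\Omega=\{P\neq0\}\cap\Phi^{-1}\{P'\neq0\}$ is open and has full measure. Near a compact subset of $\Omega$ and near its image, the rescaled vector fields have flow boxes of uniform size, and their flows converge. So $\Phi$ sends small plaques of $P$ in $\Omega$ into plaques of $P'$, and the functions $\theta$ converge. Since $\ind_{X,X'}=0$, we get $\ind_{P,P'}=0$ on the loops of $\Omega$.

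Take a flow box of $Q$ around a point $w_0$ with $Q(w_0)\neq0$. On almost every plaque $\Delta$, the set $\Omega$ has full measure, so the forms $(\Phi|_\Delta)^*(dw_i\wedge dw_j)$ vanish almost everywhere. By the weak continuity of Jacobians of uniformly Lipschitz maps, they vanish on every plaque. Away from its boundary, $\Phi_*[\Delta]$ is then a closed locally rectifiable current of bidimension $(1,1)$, and its support $\Phi(\Delta)$ has zero three-dimensional Hausdorff measure. By the theorem of Harvey and Shiffman \cite{HarveyS:1974}, such a current is a holomorphic chain. So $\Phi(\Delta)$ is an analytic curve, and it is smooth by Lemma \ref{regular}.

Choose a linear form that is a local coordinate at $\Phi(w_0)$ on the image of the plaque through $w_0$. By the homotopy invariance of the degree, it has degree one over a fixed small disc on the images of the nearby plaques. These images are thus graphs of holomorphic maps that vary continuously, so their tangent lines form a continuous line field near $\Phi(w_0)$. This line field is spanned by $Q'$ on a dense set. Hence, in suitable linear coordinates, the quotients $Q'_i/Q'_1$ are bounded near $\Phi(w_0)$, and therefore holomorphic. Since the components of $Q'$ are coprime, $Q'(\Phi(w_0))\neq0$, and the curves $\Phi(\Delta)$ are plaques of $Q'$. The same holds for $\Phi^{-1}$, which proves the first statement.

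By (\ref{eq:index}), $\wind(a\circ\alpha)=\pm\wind(a'\circ\Phi\circ\alpha)$ for every loop $\alpha$ in $\Omega$. If $a'\circ\Phi$ did not vanish at a general point of a component of $\{a=0\}$, a small meridian at that point would contradict this equality. By symmetry, $\Phi$ sends $\{a=0\}$ onto $\{a'=0\}$. At a point where both sets are smooth, $\Phi$ sends a small meridian to a generator of the first homology of the local complement. So the orders of vanishing agree. Finally, we now know that $\Omega=\{P\neq0\}$, so $\ind_{P,P'}=0$ on all loops.
\end{proof}

\subsection{Multiplicity of vector fields with a non-degenerate characteristic direction}\label{subsec:directions}

\begin{definition}
A line $\C c$ is a {\bf non-degenerate characteristic direction} of a homogeneous vector field $A$ if $A(c)$ is a non-zero multiple of $c$.
\end{definition}

The next lemma is a variant of the invariance of the multiplicity along a separatrix, proved in \cite{CamachoLS:1984}.

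\begin{lemma}\label{line}
Let $A$ and $A'$ be non-zero homogeneous vector fields on $\C^n$, of degrees $m$ and $m'$. Let $\Phi$ be a bi-Lipschitz equivalence between them with $\Phi(0)=0$ and $\ind_{A,A'}=0$. If $A$ has a non-degenerate characteristic direction $L$, then $m=m'$.
\end{lemma}
\begin{proof}
If $m=0$, neither field has zeros, so $m'=0$. Suppose $m\geq1$. The set $\Phi(L\setminus\{0\})$ is a closed complex curve in $\C^n\setminus\{0\}$. By the Remmert--Stein theorem $\Phi(L)$ is analytic, and by Lemma \ref{regular} it is smooth. Let $\zeta$ and $\zeta'$ be local coordinates at $0$ on $L$ and on $\Phi(L)$.

On $L$, the distance to $Z(A)$ is comparable to the norm. So on $\Phi(L)$ the distance to $Z(A')$ is comparable to the norm, and $\|A'\|\approx|\zeta'|^{m'}$ there. Up to units, the restrictions of the two fields are therefore $\zeta^m\partial_\zeta$ and $\zeta'^{m'}\partial_{\zeta'}$. A small circle around $0$ in $L$ has index zero for the pair $\partial_\zeta,\partial_{\zeta'}$, and also for the pair $A,A'$. By (\ref{eq:index}), $m=\pm m'$.
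\end{proof}

\begin{theorem}\label{nondegenerate}
Let $X$ and $X'$ be bi-Lipschitz equivalent germs of vector fields in $(\C^n,0)$, whose zeros need not be isolated. If the initial part of $X$ has a non-degenerate characteristic direction, then $\nu(X)=\nu(X')$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{limits} with $x=0$, and then Lemma \ref{line} to $P$ and $P'$.
\end{proof}

\subsection{Comparison of the norms in dimension three}\label{subsec:norms}
We keep the notation of Subsection \ref{subsec:limits}.

\begin{lemma}\label{cylinder}
If $x\neq0$ and $\sigma>v(x)$, then $P$ is invariant under translations along $c=\lim x_k/\|x_k\|$.
\end{lemma}
\begin{proof}
Suppose that $\partial_cP_i(w)\neq0$ for some $i$ and $w$. Put $F=X_i$ and $y_k=x_k+r_kw$. At these points $|F|\lesssim|c_k|$ and $\|dF\|\approx|c_k/r_k|$. So, along a subsequence tending to $0$,
$$|F(y)|=o(\|y\|\,\|dF_y\|)\qquad\mbox{and}\qquad|dF_y(y)|\gtrsim\|y\|\,\|dF_y\|>0 .$$
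By the curve selection lemma, the same holds along a real analytic arc $y(\tau)$ with $y(0)=0$. If $l$ is the order of the arc, then $\tau\,dy/d\tau=l\,y+o(\|y\|)$. Hence
$$l\,dF_y(y)=\tau\frac{d}{d\tau}F(y(\tau))+o(\|y\|\,\|dF_y\|).$$
The first term on the right is $O(|F(y(\tau))|)$, which gives a contradiction.
\end{proof}

\begin{proposition}\label{two_variables}
Let $n=3$. Suppose that $P$ and $P'$ are homogeneous and that each of them is invariant under translations along some line. Then $\deg P=\deg P'$.
\end{proposition}
\begin{proof}
We use linear coordinates $(x,y,z)$ on each side in which the field does not depend on $z$. Then $a$ and $a'$ are products of linear forms, and $\deg a=\deg a'$ by Proposition \ref{limits}. It remains to compare the degrees $m$ of $Q$ and $m'$ of $Q'$.

If one of them is zero, neither field has zeros, so both are zero. Otherwise each zero set is the $z$-axis, and $\Phi$ preserves this axis. We have $\ind_{Q,Q'}=0$. So by Lemma \ref{line}, applied to $\Phi$ or to $\Phi^{-1}$, we may assume that neither $Q$ nor $Q'$ has a non-degenerate characteristic direction.

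Put $R=xQ_2-yQ_1$. At a zero $(x,y)\neq0$ of $R$ we have $(Q_1,Q_2)=\beta\,(x,y)$ for some $\beta\in\C$. If $\beta\neq0$, then $(x,y,Q_3/\beta)$ spans a non-degenerate characteristic direction. So $Q_1=Q_2=0$ wherever $R=0$. Since the components of $Q$ are coprime and $m\geq1$, it follows that $R\not\equiv0$. Thus $R$ is a binary form of degree $m+1$, and the leaves in $\{R=0\}$ are lines parallel to the axis. The same holds for $R'$.

The image of such a line is a leaf of $Q'$ that is quasiconformally homeomorphic to $\C$, hence biholomorphic to $\C$. It stays at bounded distance from the axis, so by Liouville's theorem it is parallel to the axis. By symmetry, $\Phi$ sends the planes of $\{R=0\}$ onto the planes of $\{R'=0\}$. It is enough to show that the orders $l$ and $l'$ of $R$ and $R'$ along two corresponding planes are equal.

We may assume that both planes are $\{y=0\}$. Let $\psi=|y/x|$, and measure lengths with the Euclidean metric divided by the distance to the axis. This metric is complete on the complement of the axis. The map $\Phi$ changes lengths by a bounded factor, and $\psi\circ\Phi\approx\psi$ where $\psi$ is small. Since $Q(y/x)=R/x^2$ and $\|Q\|\approx|x|^m$ there, the gradient of $\psi$ along the leaves of $Q$ has norm $\approx\psi^l$. Along the leaves of $Q'$ it has norm $\approx\psi^{l'}$.

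Fix a large constant $M$. For small $\eta>0$, a gradient line in a leaf of $Q$ goes from $\psi=\eta$ to $\psi=M\eta$ with length $\lesssim\eta^{1-l}$. Along its image, $\psi$ is comparable to $\eta$ and at least doubles, so the image has length $\gtrsim\eta^{1-l'}$. Letting $\eta\to0$, we get $l'\leq l$. By symmetry $l=l'$.
\end{proof}

\begin{theorem}\label{norms}
Let $\varphi$ be a bi-Lipschitz equivalence between germs of vector fields $X$ and $X'$ in $(\C^3,0)$, whose zeros need not be isolated. Then, for $x\neq0$ near the origin,
$$\|X'(\varphi(x))\|\approx\|X(x)\|\,\|x\|^{\nu(X')-\nu(X)} .$$
\end{theorem}
\begin{proof}
Both sides vanish on $Z(X)$. Let $x\in\M^3$ with $X(x)\neq0$, let $u=v(X)$ and $u'=v(X')$, and consider the continuous piecewise affine function
$$\sigma\longmapsto u'(B(\varphi(x),\sigma))-u(B(x,\sigma)),\qquad\sigma\geq v(x)=v(\varphi(x)).$$
Let $\sigma>v(x)$ be a breakpoint of neither term. Then $P$ and $P'$ are homogeneous, and the slope is $\deg P'-\deg P$. This is zero, by Lemma \ref{cylinder} and Proposition \ref{two_variables}. So the function is constant. For $\sigma=v(x)$, both balls are centered at the origin and the value is $(\nu'-\nu)v(x)$. For large $\sigma$, the value is $v(X'(\varphi(x)))-v(X(x))$.
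\end{proof}

\subsection{Question A1 in dimension three}\label{subsec:main}

\begin{theorem}\label{main}
Let $X$ and $X'$ be germs of holomorphic vector fields with isolated zeros at $0\in\C^3$. If $X$ and $X'$ are bi-Lipschitz equivalent, then $\nu(X)=\nu(X')$.
\end{theorem}
\begin{proof}
We may assume that $q=\nu(X')-\nu(X)\geq0$. Let $I$ and $I'$ be the ideals generated by the components of $X$ and of $X'$. They are parameter ideals, so $e(I)=\mu(X)$ and $e(I')=\mu(X')$. By Theorem \ref{norms}, $I'$ is bi-Lipschitz equivalent to $I\m^q$. Theorem \ref{samuel} and (\ref{eq:mixed}) give
$$\mu(X')=e(I\m^q)\geq\mu(X)+q^3 .$$
On the other hand, $\mu(X')=\mu(X)$ by Lemma \ref{milnor}. Therefore $q=0$.
\end{proof}

\begin{corollary}
Let $\varphi$ be a bi-Lipschitz equivalence between germs of vector fields $X$ and $X'$ with isolated zeros in $(\C^3,0)$. Then $\|X'\circ\varphi\|\approx\|X\|$. In particular, the ideals generated by their components have the same \L ojasiewicz exponent, the same log canonical threshold and the same mixed multiplicities with $\m$.
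\end{corollary}
\begin{proof}
The first statement follows from Theorems \ref{norms} and \ref{main}. The second follows from \cite{BiviaF:2017} and Corollary \ref{mixed}.
\end{proof}

\begin{remark}
The hypothesis of isolated zeros is used only in the last step. For non-isolated zeros in $\C^3$, we do not know whether $\nu$ is invariant outside the case of Theorem \ref{nondegenerate}. The hypothesis $n=3$ enters through Proposition \ref{two_variables} and through Theorem \ref{samuel}, which rests on the invariance of the degree of surfaces. By \cite{BirbrairFSV:2020}, that invariance has no analogue for general sets of higher dimension.
\end{remark}

\end{document}
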